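\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,latexsym}
\usepackage[margin=2.4cm]{geometry}

\title{Min-max argument localizing an odd index pairing\\ without a bounded commutator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\CM}{{\mathbb C}}
\newcommand{\NM}{{\mathbb N}}
\newcommand{\RM}{{\mathbb R}}
\newcommand{\ZM}{{\mathbb Z}}
\newcommand{\Hh}{{\cal H}}
\newcommand{\Nn}{{\cal N}}
\newcommand{\Zz}{{\cal Z}}
\newcommand{\one}{{\bf 1}}
\newcommand{\Ind}{{\rm Ind}}
\newcommand{\Ran}{{\rm Ran}\,}
\newcommand{\Sig}{{\rm Sig}}
\newcommand{\diag}{{\rm diag}}
\newcommand{\Proof}{\noindent{\bf Proof.} }
\newcommand{\EndProof}{\hfill$\Box$\par\vspace{.2cm}}

\begin{document}

\maketitle

\begin{abstract}
The spectral localizer of Loring and Schulz-Baldes expresses the index pairing of an invertible operator $A$ with a Dirac operator $D$ as the half-signature of a finite matrix, provided that $[D,A]$ is bounded. This hypothesis is removed here. If $A$ has a compact commutator with the Hardy projection of $D$, it suffices that $A$ and $A^*$ preserve the domain of some positive power of $|D|$. A still weaker condition is necessary and sufficient for a uniform gap of the localizer. If the spectrum of $D$ is not lacunary, it is also necessary and sufficient for the index formula to hold for all invertible compact perturbations of $A$. Without this condition the formula can fail, and the optimal power decay of the compact commutator that restores it is determined. \hfill MSC2020: 19K56, 46L80, 47B35
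\end{abstract}

\section{Statement of the results}
\label{sec-results}

Loring and Schulz-Baldes \cite{LS1,LS2} showed that an odd index pairing is half the signature of a finite matrix, the spectral localizer. Their main hypothesis is a bounded commutator with the Dirac operator. The theorem has since been extended to even pairings \cite{LS3,DSW}, and it has been reproved by $E$-theory \cite{LM}, by $KK$-theory \cite{Kaa,Dun} and by spectral theory \cite{BSW}. Cerjan and Schulz-Baldes \cite{CS} replaced the norm of the commutator by a norm relative to the Dirac operator, subject to a smallness condition. Mobility gaps and unbounded Hamiltonians are treated in \cite{Sto,SB}. The index pairing itself, however, only involves the sign of the Dirac operator. The purpose of this note is to determine what the spectral localizer needs beyond that. The answer involves neither differentiability nor smallness of a commutator, and the link to the index is made by the min-max principle instead of spectral flow or $K$-theory.

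\vspace{.1cm}

Let $D$ be a selfadjoint invertible operator with compact resolvent on an infinite dimensional Hilbert space $\Hh$, and let $A$ be bounded and invertible with gap $g=\|A^{-1}\|^{-1}$. Set
$$
\Pi=\chi(D>0)\;,\qquad P_\rho=\chi(|D|\leq\rho)\;,\qquad \Hh_\rho=\Ran P_\rho\;,\qquad n_\rho=\dim\Hh_\rho\;,
$$
and write $A_\rho$ and $D_\rho$ for the compressions to $\Hh_\rho$. The Toeplitz operator and the spectral localizer with parameters $\kappa,\rho>0$ are
$$
T\;=\;\Pi A\Pi+(\one-\Pi)\;,
\qquad
L_{\kappa,\rho}\;=\;\begin{pmatrix}\kappa D_\rho & A_\rho\\ A_\rho^* & -\kappa D_\rho\end{pmatrix}\;.
$$
The gap $\mu_{\kappa,\rho}$ of the localizer is the smallest modulus of its eigenvalues, and $\Sig$ denotes the number of positive minus the number of negative eigenvalues. At issue is the identity
\begin{equation}
\label{eq-main}
\Ind(T)\;=\;\tfrac12\,\Sig(L_{\kappa,\rho})\;.
\end{equation}
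The theorem of \cite{LS2} states that \eqref{eq-main} and $\mu_{\kappa,\rho}\geq\frac g2$ hold if $[D,A]$ is bounded and
\begin{equation}
\label{eq-old}
\kappa\;\leq\;\frac{g^3}{12\,\|A\|\,\|[D,A]\|}\;,\qquad \rho\;>\;\frac{2g}{\kappa}\;.
\end{equation}

Let us call $A$ {\it scale-bounded} if there are $\Lambda\geq1$ and $\gamma>0$ such that
\begin{equation}
\label{eq-scale}
\|P_{\Lambda s}Ax\|\;\geq\;\gamma\|x\|\;,\qquad \|P_{\Lambda s}A^*x\|\;\geq\;\gamma\|x\|\;,
\qquad\mbox{for all } s>0\,,\;x\in\Hh_s\;.
\end{equation}
It is enough to check this for $s\geq s_0$, as one sees by replacing $\Lambda$ with $\Lambda\max\{1,s_0\|D^{-1}\|\}$. The condition only forbids $A$ and $A^*$ to move a vector almost entirely across an arbitrarily large ratio of scales of $|D|$. Furthermore, call $D$ {\it non-lacunary} if there is $\Lambda_0>1$ such that $[s,\Lambda_0s]$ and $[-\Lambda_0s,-s]$ both meet the spectrum of $D$ for all large $s$.

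\begin{theorem}
\label{theo-main}
Let $[\Pi,A]$ be compact. Then the following are equivalent:
\begin{itemize}
\item[{\rm (i)}] $A$ is scale-bounded.
\item[{\rm (ii)}] There are $c,\kappa_0,\mu_0>0$ such that $\mu_{\kappa,\rho}\geq\mu_0$ for all $\kappa\leq\kappa_0$ and $\rho\geq c/\kappa$.
\item[{\rm (iii)}] For every $c>0$ there are $\kappa_0,\mu_0>0$ such that, for all $\kappa\leq\kappa_0$ and $\rho\geq c/\kappa$,
$$
\mu_{\kappa,\rho}\;\geq\;\mu_0\qquad\mbox{and}\qquad\Ind(T)\;=\;\tfrac12\,\Sig(L_{\kappa,\rho})\;.
$$
\end{itemize}
If $D$ is non-lacunary, they are also equivalent to:
\begin{itemize}
\item[{\rm (iv)}] For every invertible $A'$ with $A'-A$ compact there are $c,\kappa_0>0$ such that \eqref{eq-main} holds for $A'$ whenever $\kappa\leq\kappa_0$ and $\rho\geq c/\kappa$.
\end{itemize}
Condition {\rm (i)} holds if $A$ and $A^*$ preserve the domain of $|D|^\alpha$ for some $\alpha>0$.
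\end{theorem}

The last claim is immediate. By the closed graph theorem, $|D|^\alpha A|D|^{-\alpha}$ and $|D|^\alpha A^*|D|^{-\alpha}$ are bounded by some $C$. Hence $\|(\one-P_{\Lambda s})AP_s\|\leq C\Lambda^{-\alpha}$, the same holds for $A^*$, and \eqref{eq-scale} follows with $\gamma=\frac g2$ for large $\Lambda$. Some assumption on $D$ is needed for the equivalence with (iv), because for $D>0$ both sides of \eqref{eq-main} vanish for every $A$.

\vspace{.1cm}

The constants in (iii) are explicit. They involve the function
$$
\tau(r)\;=\;\big\|[\Pi,A^{-1}]-P_r[\Pi,A^{-1}]P_r\big\|\;,
$$
which tends to $0$ as $r\to\infty$ if $[\Pi,A]$ is compact. It suffices to consider $c\leq\|A\|$. Then one can take
\begin{equation}
\label{eq-constants}
\kappa_0=\frac{\epsilon}{r}\;,\quad\mu_0=2\epsilon\;,
\qquad\mbox{where}\quad
\epsilon=\frac{c\,\gamma^2}{144\,\Lambda\,\|A\|^2}
\quad\mbox{and}\quad
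\tau(r)\leq\frac{\epsilon}{2\|A\|^2}\;.
\end{equation}

The index formula in Theorem~\ref{theo-main} comes from the next result. It states that a gap of the localizer at one single pair $\kappa,\rho$ certifies the index. Here $A$ need not be scale-bounded, and the essential norm $\delta=\|[\Pi,A]\|_{\rm ess}$ need not vanish.

\begin{theorem}
\label{theo-count}
Let $\delta<\epsilon<g$. Then $T$ is Fredholm and there is $r>0$ with the following property. For all $\kappa>0$ and $\rho\geq r$, the matrix $L_{\kappa,\rho}$ has at most $n_\rho-\Ind(T)$ eigenvalues below $-\epsilon-\kappa r$ and at most $n_\rho+\Ind(T)$ eigenvalues above $\epsilon+\kappa r$. In particular,
$$
\mu_{\kappa,\rho}\;>\;\epsilon+\kappa r\qquad\Longrightarrow\qquad\Ind(T)\;=\;\tfrac12\,\Sig(L_{\kappa,\rho})\;.
$$
Every $r$ with $\tau(r)\leq\epsilon/(2\|A\|^2)$ has this property. The threshold $\delta$ is optimal: for each $\delta\in(0,1)$ there are $D$, a unitary $A$ with $\|[\Pi,A]\|_{\rm ess}=\delta$ and a sequence $\kappa_j\to0$ such that, with $\rho_j=2/\kappa_j$, one has $\mu_{\kappa_j,\rho_j}\to\delta$ while \eqref{eq-main} fails along the sequence.
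\end{theorem}

To retain the gap $\frac g2$ of \cite{LS2}, the norm of $[D,A]$ can be replaced by the modulus of continuity
$$
\omega(r)\;=\;\sup_{s\geq r}\;s\,\big\|[(D+\imath s)^{-1},A]\big\|\;,
$$
which is finite for every bounded $A$. The condition $\omega(r)\to0$ is the asymptotic commutation familiar from $E$-theory \cite{CH,LM}.

\begin{theorem}
\label{theo-modulus}
If $\delta<\frac g2$, $\omega(\frac g\kappa)\leq\frac g{10}$ and $\rho\geq\frac{2g}\kappa$, then $\mu_{\kappa,\rho}>\frac g2$ and \eqref{eq-main} holds.
\end{theorem}

If $[D,A]$ is bounded, then $\delta=0$ and $\omega(r)\leq\|[D,A]\|/r$, so that \eqref{eq-old} implies these hypotheses. Thus Theorem~\ref{theo-modulus} contains the theorem of \cite{LS2} with its constants. The numerical constants here and in \eqref{eq-constants} are not claimed to be optimal.

\vspace{.1cm}

It remains to ask whether \eqref{eq-main} holds for all $A$ with $[\Pi,A]$ compact, once the gap is allowed to close as $\kappa\to0$. This is false. It does become true, with no regularity assumption on the diagonal blocks of $A$, if the commutator decays fast enough. The relevant condition is
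\begin{equation}
\label{eq-decay}
[\Pi,A^{-1}]\;=\;|D|^{-\alpha}\,B\,|D|^{-\alpha}\qquad\mbox{with $B$ bounded.}
\end{equation}
All counterexamples use the operator of the one-dimensional example in \cite{LS2}, namely
\begin{equation}
\label{eq-position}
\Hh=\ell^2(\ZM)\;,\qquad De_k=k\,e_k\;\;\mbox{ for }k\neq0\;,\qquad De_0=e_0\;.
\end{equation}

\begin{theorem}
\label{theo-quarter}
{\rm (a)} Let \eqref{eq-decay} hold with $\alpha\geq\frac14$. For every $c>0$ there is $\kappa_0>0$ such that $L_{\kappa,\rho}$ is invertible and \eqref{eq-main} holds whenever $\kappa\leq\kappa_0$ and $\rho^{2\alpha}\geq c/\kappa$.

\noindent {\rm (b)} The exponent $\frac14$ is optimal. For \eqref{eq-position} there is a unitary $A$ satisfying \eqref{eq-decay} for all $\alpha\in(0,\frac14)$ such that $\Ind(T)=0$, but $\Sig(L_{\kappa,\rho})\to-\infty$ as $\kappa\to0$, uniformly in $\rho\geq2\log_2(1/\kappa)$.

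\noindent {\rm (c)} The radius is optimal. Let $\alpha\geq\frac14$, $\rho_j\to\infty$ and $\kappa_j\rho_j^{2\alpha}\to0$. For \eqref{eq-position} there is a unitary $A$ satisfying \eqref{eq-decay} such that \eqref{eq-main} fails for infinitely many of the pairs $\kappa_j,\rho_j$.
\end{theorem}

\noindent{\bf Example:} Tensor \eqref{eq-position} with $\CM^N$ and identify the Hilbert space with $L^2({\mathbb S}^1,\CM^N)$. Consider an invertible finite sum $A=\sum_ka_kU_{\varphi_k}$, where the $a_k$ are smooth matrix functions, the $\varphi_k$ are smooth orientation preserving diffeomorphisms and $U_\varphi x=(\varphi')^{1/2}\,x\circ\varphi$. Then $[\Pi,A]$ is compact \cite[Section~6.8]{PS}, and $A$ and $A^*$ preserve the domain of $D$. Hence Theorem~\ref{theo-main} applies, although $[D,U_\varphi]$ has the same order as $D$ unless $\varphi$ is a rotation. This is the basic example of a twisted spectral triple \cite{CM}. Bounded commutators can be restored by passing to a logarithm of $D$ \cite{GMR}, but a truncation of the logarithm at radius $c/\kappa$ has dimension exponential in $1/\kappa$. The matrices in Theorem~\ref{theo-main} have dimension of order $1/\kappa$.

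Next let $A$ be an invertible multiplication operator. Then $[D,A]$ is bounded only for Lipschitz symbols, while $[\Pi,A]$ is compact for all bounded symbols of vanishing mean oscillation \cite{Har,Sar}. These may be discontinuous. For all of them $\omega(s)\to0$, so that Theorem~\ref{theo-modulus} applies for small $\kappa$. Indeed, if $S$ is the shift on $\ell^2(\ZM,\CM^N)$, summation by parts gives $s(D+\imath s)^{-1}=\sum_kc_kS^k\Pi S^{-k}$ with $\sum_k|c_k|\leq\pi$ and $|c_k|\leq2/s$. The commutator with $A$ is $\sum_kc_kS^k[\Pi,A]S^{-k}$. Replace $[\Pi,A]$ by $P_r[\Pi,A]P_r$ with $r\in\NM$. Then the terms within one residue class modulo $2r+1$ act on orthogonal subspaces, and so
$$
\omega(s)\;\leq\;\pi\,\big\|[\Pi,A]-P_r[\Pi,A]P_r\big\|\;+\;\frac{4r+2}{s}\,\|[\Pi,A]\|\;.
$$
Now let first $s$ and then $r$ tend to infinity.\hfill$\diamond$

\section{The proof of the gap and the constancy of the signature}
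\label{sec-gap}

This section contains the analytic estimates, in which the index plays no role. From now on $a=\|A\|$, and $P_r$ and $|D|$ also denote their diagonal extensions to $\Hh\oplus\Hh$. Set
$$
D'=\begin{pmatrix}D&0\\0&-D\end{pmatrix}\;,\qquad H=\begin{pmatrix}0&A\\A^*&0\end{pmatrix}\;,\qquad J={\rm sgn}(D')\;.
$$
The anticommutator of $D'$ and $H$, which controls the square of the localizer in \cite{LS2}, is not available. Its place is taken by
$$
K\;=\;\tfrac12\,(JH^{-1}+H^{-1}J)\;=\;-\begin{pmatrix}0&[\Pi,A^{-1}]^*\\ [\Pi,A^{-1}]&0\end{pmatrix}\;,
$$
which satisfies $\|K\|\leq1/g$ and $\|K-P_rKP_r\|=\tau(r)$. Call $W=J\,w(|D|)$ a {\it potential} if $w$ is a non-negative function, and let $L(W,\rho)$ be the compression of $W+H$ to $\Hh_\rho\oplus\Hh_\rho$. Thus $L_{\kappa,\rho}=L(\kappa D',\rho)$. For a unit eigenvector $\psi$ of $L(W,\rho)$ with eigenvalue $\lambda$, we always write
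$$
\phi\;=\;H\psi\;,\qquad E\;=\;\langle\psi,|W|\psi\rangle\;.
$$
Then $\|\phi\|\leq a$ and
\begin{equation}
\label{eq-basic}
P_\rho\,\phi\;=\;(\lambda-W)\psi\;,\qquad E\;=\;\lambda\,\langle\psi,J\psi\rangle\;-\;\langle\phi,K\phi\rangle\;.
\end{equation}
The first identity is the eigenvalue equation. The second is the real part of its scalar product with $J\psi=JH^{-1}\phi$.

\begin{lemma}
\label{lem-gap}
Suppose that \eqref{eq-scale} holds and $0<c\leq a$, and let $\epsilon,r$ be as in \eqref{eq-constants}. Then $\mu_{\kappa,\rho}>2\epsilon$ for $\kappa\leq\epsilon/r$ and $\rho\geq c/\kappa$.
\end{lemma}

\Proof The union of the $\Hh_s$ is dense, so $\gamma\leq g\leq a$. Hence $\epsilon\leq\min\{\gamma,c\}/144$ and $r\leq\rho$. Suppose that $L_{\kappa,\rho}$ has an eigenvalue with $|\lambda|\leq2\epsilon$. By \eqref{eq-basic}, $\|P_r\phi\|\leq|\lambda|+\kappa r\leq3\epsilon$ and
$$
E\;\leq\;|\lambda|+g^{-1}\|P_r\phi\|^2+a^2\tau(r)\;\leq\;2\epsilon+\frac{9\epsilon^2}{g}+\frac\epsilon2\;<\;3\epsilon\;.
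$$
For a lower bound on $E$, take $s=c/(\Lambda\kappa)$. As $\Lambda s\leq\rho$, spectral calculus and \eqref{eq-basic} give
$$
\|(\one-P_s)\psi\|\;\leq\;\sqrt{\Lambda E/c}\;,\qquad\|P_{\Lambda s}\phi\|\;\leq\;|\lambda|+\sqrt{cE}\;.
$$
Applying \eqref{eq-scale} to the two components of $P_s\psi$, one finds
$$
\gamma\;\leq\;\|P_{\Lambda s}HP_s\psi\|+\gamma\|(\one-P_s)\psi\|
\;\leq\;\|P_{\Lambda s}\phi\|+2a\|(\one-P_s)\psi\|
\;\leq\;\frac\gamma2+3a\sqrt{\Lambda E/c}\;.
$$
This means $E\geq4\epsilon$, a contradiction.\EndProof

For Theorems~\ref{theo-modulus} and \ref{theo-quarter}, two radii $\rho\leq\rho'$ have to be compared. This is done with the potentials $W_t=\kappa D'+tJ(\one-P_\rho)$, $t\geq0$. If $L_{\kappa,\rho}$ is invertible, then
\begin{equation}
\label{eq-decouple}
\Sig\big(L(W_t,\rho')\big)\;=\;\Sig(L_{\kappa,\rho})\qquad\mbox{for large }t\;.
\end{equation}
Indeed, after multiplication from both sides by $P_\rho+t^{-1/2}(P_{\rho'}-P_\rho)$, the matrix $L(W_t,\rho')$ converges to the invertible matrix $L_{\kappa,\rho}\oplus J(P_{\rho'}-P_\rho)$, whose second summand has signature $0$.

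\begin{lemma}
\label{lem-modulus}
For all pairs $\kappa,\rho$ with $\omega(\frac g\kappa)\leq\frac g{10}$ and $\rho\geq\frac{2g}\kappa$, one has $\mu_{\kappa,\rho}>\frac g2$. The signature of $L_{\kappa,\rho}$ is the same for all these pairs.
\end{lemma}

\Proof Dividing $A$ and $\kappa$ by $g$, one may assume $g=1$. Set $\eta=\frac1{10}$ and $V=\kappa D'$. We use an odd function $h$ and, as in \cite{LS1,LS2}, an even tapering function $f$:
$$
h(v)\;=\;\frac v{1+v^2}\;,\qquad f(v)\;=\;\Big(\max\Big\{\frac{4-v^2}{4+v^2},0\Big\}\Big)^2\;.
$$
For $s\geq1/\kappa$, the unitary $C_s=2\imath s(D+\imath s)^{-1}-\one$ satisfies $\|[C_s^k,A]\|\leq2|k|\eta$ for all $k\in\ZM$. Since $h(\kappa D)=\frac12\,{\rm Im}\,C_{1/\kappa}$, it follows that $\|[h(\kappa D),A]\|\leq\eta$. Writing $C_{2/\kappa}=e^{\imath\theta}$, one has
$$
f(\kappa D)\;=\;\big(\max\{\cos\theta,0\}\big)^2\;=\;\frac{1+\cos2\theta}4\;+\sum_{k\geq1\;{\rm odd}}\frac{4\sin(k\pi/2)}{\pi k(4-k^2)}\,\cos k\theta\;.
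$$
As $\sum_{k\geq 1\;{\rm odd}}|k^2-4|^{-1}=\frac23$, this gives $\|[f(\kappa D),A]\|\leq(1+\frac{16}{3\pi})\eta\leq2.7\,\eta$. By the parities of $h$ and $f$,
$$
\|h(V)H+Hh(V)\|\;\leq\;\eta\;,\qquad\|[f(V),H]\|\;\leq\;2.7\,\eta\;.
$$

Now let $\rho'\geq\rho$ and $t\geq0$, and suppose that $L(W_t,\rho')$ has a unit eigenvector $\psi$ with eigenvalue $|\lambda|\leq\frac12$. Let $\nu$ be the spectral measure of $V$ in $\psi$. Pairing the eigenvalue equation with $h(V)\psi$ and using $h(V)J\geq0$ shows
$$
\int h(v)(v-\lambda)\,d\nu(v)\;\leq\;-\,{\rm Re}\,\langle h(V)\psi,H\psi\rangle\;\leq\;\frac\eta2\;.
$$
Because $f(V)=f(V)P_\rho$, the eigenvalue equation also gives
$$
\|f(V)\psi\|\;\leq\;\|Hf(V)\psi\|\;\leq\;\|f(V)(V-\lambda)\psi\|+2.7\,\eta\;.
$$
Therefore the function $q(v)=f(v)^2\big(1-2(v-\lambda)^2\big)+4h(v)(v-\lambda)$ satisfies
\begin{equation}
\label{eq-qmean}
\int q\,d\nu\;\leq\;2\,(2.7\,\eta)^2+2\eta\;<\;0.35\;.
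\end{equation}
Let us show that $q>0.37$ on $\RM$. Set $b=(1+v^2)^{-1}$, so that $f^2\leq(1+\frac{v^2}4)^{-4}\leq b$. From $(v-\lambda)^2\leq2v(v-\lambda)-v^2+\frac14$ and $v(v-\lambda)\geq v^2-\frac12|v|$ one obtains
$$
q\;\geq\;f^2\,\big(\tfrac12+2v^2\big)\;+\;(b-f^2)\,\big(4v^2-2|v|\big)\;.
$$
For $|v|\leq\frac12$ one has $f^2\geq1-2v^2$ and $4v^2-2|v|\geq-\frac14$, so $q\geq\frac12+\frac12v^2-4v^4\geq\frac38$. For $\frac12\leq|v|\leq0.7$ one has $q\geq f(0.7)^2=(\frac{351}{449})^4>0.37$. For $|v|\geq0.7$, $q$ is at least the minimum of $b(\frac12+2v^2)\geq\frac12$ and $b(4v^2-2|v|)$. The latter increases with $|v|$ and equals $\frac{56}{149}>0.37$ at $0.7$. This contradicts \eqref{eq-qmean}.

Hence $L(W_t,\rho')$ has no eigenvalue in $[-\frac12,\frac12]$. The case $\rho'=\rho$ is the gap estimate. Varying $t$ and using \eqref{eq-decouple} gives $\Sig(L_{\kappa,\rho'})=\Sig(L_{\kappa,\rho})$. As $\omega$ is non-increasing, the permitted $\kappa$ form an interval, and any two of them can be joined at a common large radius without closing the gap.\EndProof

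\begin{lemma}
\label{lem-quarter}
Let \eqref{eq-decay} hold with $\alpha\geq\frac14$ and let $c>0$. Set $W^\flat=J\min\{\kappa|D|,\frac g2\}$. There is $\kappa_1>0$ such that, for $\kappa\leq\kappa_1$ and $\rho^{2\alpha}\geq c/\kappa$, the matrix $L_{\kappa,\rho}$ is invertible and
$$
\Sig(L_{\kappa,\rho})\;=\;\Sig\big(L(W^\flat,\rho')\big)\qquad\mbox{for all }\rho'\geq\rho\;.
$$
For fixed $\kappa$ and large $\rho'$, the matrix $L(W^\flat,\rho')$ has no eigenvalue in $[-\frac g4,\frac g4]$.
\end{lemma}

\Proof Consider the convex set of potentials with
$$
w(s)\geq\min\{\kappa s,\tfrac g2\}\quad\mbox{for all }s\;,\qquad w(s)\leq\kappa s\quad\mbox{for }s\leq\rho\;.
$$
It contains $W^\flat$ and all $W_t$. By \eqref{eq-decouple}, the first claim follows if $L(W,\rho')$ is invertible for all such $W$ and all $\rho'\geq\rho$. Suppose that $\psi$ is a unit vector in its kernel. Then $P_\rho\phi=-WP_\rho\psi$, so the upper bound on $w$ implies
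$$
\big\||D|^{-1/4}P_\rho\phi\big\|^2\;\leq\;\|P_\rho\phi\|\;\big\||D|^{-1/2}WP_\rho\psi\big\|\;\leq\;a\sqrt{\kappa E}\;.
$$
Set $m=\|B\|$ and $d=\|D^{-1}\|^{2\alpha-1/2}$. By \eqref{eq-basic} and \eqref{eq-decay},
$$
E\;\leq\;m\,\big\||D|^{-\alpha}\phi\big\|^2\;\leq\;mda\sqrt{\kappa E}+ma^2\rho^{-2\alpha}\;.
$$
Consequently $E\leq C\kappa$ with $C=(mda)^2+2ma^2/c$. Let $s_0=2C+1$. Since $P_{s_0}$ has finite rank, there is $R$ with $a\|P_{s_0}H^{-1}(\one-P_R)\|\leq\frac14$. Choose $\kappa_1$ so small that $\kappa_1R\leq\frac g4$, $\kappa_1s_0\leq\frac g2$ and $\kappa_1R^{2\alpha}\leq c$. Then $R\leq\rho$, so $\|P_R\phi\|\leq\kappa R$ and
$$
\|P_{s_0}\psi\|\;=\;\|P_{s_0}H^{-1}\phi\|\;\leq\;\frac{\kappa R}g+\frac14\;\leq\;\frac12\;.
$$
The lower bound on $w$ now gives $E\geq\frac34\kappa s_0>C\kappa$, a contradiction.

If the last claim fails, there are $\rho_j\to\infty$ and unit eigenvectors $\psi_j$ of $L(W^\flat,\rho_j)$ with eigenvalues $|\lambda_j|\leq\frac g4$. Along a subsequence, $\lambda_j\to\lambda$ and $\psi_j\to\psi$ weakly. Then $(H+W^\flat-\lambda)\psi=0$, and $\|W^\flat-\lambda\|<g$ forces $\psi=0$. Now $|W^\flat|-\frac g2$ and $K$ are compact. The first fact shows $E_j\to\frac g2$, while the second and \eqref{eq-basic} show $\limsup E_j\leq\frac g4$.\EndProof

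\section{The proof of index$\,=\,$half-signature via min-max}
\label{sec-index}

The idea is to cut off only the negative spectrum of $D'$. A potential is then bounded from below, and the negative directions of $H+\epsilon$ can be counted by the index. Adapting a truncation to a splitting of the Hilbert space is a familiar device against spectral pollution \cite{LeSe}.

\vspace{.1cm}

Let $\delta<\epsilon<g$. The off-diagonal part $A_{\rm off}=(2\Pi-\one)[\Pi,A]$ of $A$ has essential norm $\delta<g$. Hence $A-tA_{\rm off}$ is Fredholm of index $0$ for $t\in[0,1]$. Taking $t=1$ shows that $T$ is Fredholm and that
\begin{equation}
\label{eq-opposite}
\Ind\big((\one-\Pi)A(\one-\Pi)+\Pi\big)\;=\;-\,\Ind(T)\;.
\end{equation}
Let us introduce
$$
G\;=\;(H+\epsilon)^{-1}\;,\qquad Q\;=\;\chi(D'<0)\;,\qquad\Nn_r\;=\;\Ran\chi(D'<-r)\;.
$$
Note that $J=-\one$ on $\Ran Q$, and that $\Nn_r$ has codimension $n_r$ in $\Ran Q$.

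\begin{lemma}
\label{lem-negative}
One has $\langle\xi,G\xi\rangle<0$ for all non-zero $\xi\in\Nn_r$ if $r$ is sufficiently large. The same holds for every $r$ with $\tau(r)\leq\epsilon/(2a^2)$.
\end{lemma}

\Proof We start with the second claim, which is all that is needed when $[\Pi,A]$ is compact. Since $g\leq|H|\leq a$, spectral calculus gives $G\leq H^{-1}-\frac{\epsilon}{a(a+\epsilon)}$. For $\xi\in\Nn_r$ one has $\langle\xi,H^{-1}\xi\rangle=-\langle\xi,K\xi\rangle\leq\tau(r)\|\xi\|^2$. As $\epsilon<a$, the claim follows.

For the first claim, let $\theta$ be the maximum of the essential spectrum of $QGQ$ on $\Ran Q$. It suffices to show $\theta<0$. Indeed, $QGQ$ is then bounded above by $\frac\theta2$ plus an operator of finite rank, and the compression of the latter to $\Nn_r$ tends to $0$ in norm. Choose unit vectors $\xi_j\in\Ran Q$ tending weakly to $0$ with $QG\xi_j-\theta\xi_j\to0$. Set $\psi_j=G\xi_j$ and $u_j=(\one-Q)\psi_j$, and pass to a subsequence with $\|u_j\|\to u$. Up to terms tending to $0$ in norm,
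$$
\psi_j=u_j+\theta\xi_j\;,\qquad J\psi_j=u_j-\theta\xi_j\;,\qquad H\psi_j=-\epsilon u_j+(1-\epsilon\theta)\xi_j\;.
$$
The $\psi_j$ tend weakly to $0$, and $u^2+\theta^2>0$ because $G$ is invertible. The operator $\frac12(JH+HJ)$ is off-diagonal with entries $[\Pi,A]$ and $[\Pi,A]^*$, so its essential norm is $\delta$. This and $|H|\geq g$ imply
$$
\epsilon u^2+\theta(1-\epsilon\theta)\;\leq\;\delta\,(u^2+\theta^2)\;,\qquad
g^2(u^2+\theta^2)\;\leq\;\epsilon^2u^2+(1-\epsilon\theta)^2\;.
$$
As $\delta<\epsilon$, the first inequality excludes $\theta=0$. For $\theta>0$ it gives $-\epsilon\theta<1-\epsilon\theta\leq\epsilon\theta$, and then the second one gives $g\leq\epsilon$, which is false.\EndProof

\begin{lemma}
\label{lem-count}
Let $r$ be as in Lemma~\ref{lem-negative}. If the quadratic form of $H+\epsilon$ is negative definite on a finite dimensional subspace $\Zz$ orthogonal to $\Nn_r$, then $\dim\Zz\leq n_r-\Ind(T)$.
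\end{lemma}

\Proof The form of $G$ is negative definite on $\Zz'=(H+\epsilon)\Zz$ and on $\Nn_r$. These two subspaces are orthogonal for that form, because $\langle(H+\epsilon)z,G\xi\rangle=\langle z,\xi\rangle$. Thus their sum is direct and the form of $G$ is negative definite on it. Now consider
$$
\Phi:\Hh\oplus\Hh\to\Hh\;,\qquad\Phi(x,y)\;=\;Ay-\epsilon x\;.
$$
Its kernel consists of the vectors $(H+\epsilon)(0,y)$, on which the form of $G$ takes the value $\epsilon\|y\|^2\geq0$. Therefore $\Phi$ is injective on $\Zz'+\Nn_r$.

Under the identification of $\Ran Q=\Ran(\one-\Pi)\oplus\Ran\Pi$ with $\Hh$, the restriction of $\Phi$ to $\Ran Q$ is $A\Pi-\epsilon(\one-\Pi)$. This operator is triangular with diagonal entries $\Pi A\Pi$ and $-\epsilon$, so it is Fredholm with index $\Ind(T)$. The further restriction to $\Nn_r$ is injective with index $\Ind(T)-n_r$. Hence $\Phi(\Nn_r)$ has codimension $n_r-\Ind(T)$. It meets $\Phi(\Zz')$ trivially, and the latter has dimension $\dim\Zz$.\EndProof

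Let now $W$ be a potential and $\rho\geq r$. The space $\Ran\chi(-r\leq D'\leq\rho)$ lies in $\Hh_\rho\oplus\Hh_\rho$, is orthogonal to $\Nn_r$ and has dimension $n_\rho+n_r$. By Lemma~\ref{lem-count}, it contains a subspace of dimension at least $n_\rho+\Ind(T)$ on which the form of $H+\epsilon$ is non-negative. There the form of $L(W,\rho)$ is bounded below by $-\epsilon-\|WP_r\|$. The min-max principle yields
\begin{equation}
\label{eq-lower}
\#\big\{\mbox{eigenvalues of $L(W,\rho)$ below }-\epsilon-\|WP_r\|\big\}\;\leq\;n_\rho-\Ind(T)\;.
\end{equation}
Conjugation by $\diag(\one,-\one)$ turns $-L(W,\rho)$ into the corresponding matrix for $-D$. The replacement of $D$ by $-D$ leaves $\delta$ and $\tau$ unchanged, and it reverses the sign of the index by \eqref{eq-opposite}. So if $r$ is as in Lemma~\ref{lem-negative} for both $D$ and $-D$, then also
\begin{equation}
\label{eq-upper}
\#\big\{\mbox{eigenvalues of $L(W,\rho)$ above }\epsilon+\|WP_r\|\big\}\;\leq\;n_\rho+\Ind(T)\;.
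\end{equation}
If the gap of $L(W,\rho)$ exceeds $\epsilon+\|WP_r\|$, the two left-hand sides add up to $2n_\rho$. Then both bounds are equalities and the signature is $2\,\Ind(T)$. For $W=\kappa D'$ this proves Theorem~\ref{theo-count}, except for its last sentence.

\vspace{.2cm}

The index formulas in the other theorems follow. In Lemma~\ref{lem-gap} one has $\rho\geq r$ and $\mu_{\kappa,\rho}>2\epsilon\geq\epsilon+\kappa r$. This proves (i)$\Rightarrow$(iii) in Theorem~\ref{theo-main} with the constants \eqref{eq-constants}.

For Theorem~\ref{theo-modulus}, pick $\epsilon\in(\delta,\frac g2)$ and an associated $r$. By Lemma~\ref{lem-modulus} one may decrease $\kappa$ and increase $\rho$ until $\epsilon+\kappa r\leq\frac g2$ and $\rho\geq r$, and then Theorem~\ref{theo-count} applies.

For Theorem~\ref{theo-quarter}(a), note that \eqref{eq-decay} implies $\delta=0$. Take $\epsilon=\frac g8$, an associated $r$ and $\kappa_0=\min\{\kappa_1,\frac g{8r}\}$. Then $\epsilon+\|W^\flat P_r\|\leq\frac g4$. For large $\rho'$, Lemma~\ref{lem-quarter} together with \eqref{eq-lower} and \eqref{eq-upper} gives $\Sig(L_{\kappa,\rho})=\Sig(L(W^\flat,\rho'))=2\,\Ind(T)$.

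\section{The proof of necessity and optimality}
\label{sec-optimal}

Let us first complete the proof of Theorem~\ref{theo-main}. Clearly (iii) implies (ii). Assume (ii) and set $\Lambda=\max\{1,2c/\mu_0\}$. For $s\geq\mu_0/(2\kappa_0)$, take $\kappa=\mu_0/(2s)$ and $\rho=\Lambda s$. Every $\psi\in\Hh_s\oplus\Hh_s$ then satisfies
$$
\|P_{\Lambda s}H\psi\|\;\geq\;\|L_{\kappa,\rho}\psi\|-\kappa s\|\psi\|\;\geq\;\tfrac12\,\mu_0\,\|\psi\|\;,
$$
which proves (i).

Next, $A$ fails to be scale-bounded if and only if there are $s_j$ and unit vectors $\psi_j\in\Hh_{s_j}\oplus\Hh_{s_j}$ with $\|P_{js_j}H\psi_j\|\to0$. Since $s_j\geq\|D^{-1}\|^{-1}$, the vectors $H\psi_j$ then tend weakly to $0$, and so do the $\psi_j$. The same sequence therefore works for every compact perturbation of $A$. Hence scale-boundedness of an invertible operator only depends on its class modulo compact operators, and (i) implies (iv). The converse rests on the following lemma.

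\begin{lemma}
\label{lem-generic}
Let $D$ be non-lacunary and $[\Pi,A]$ compact, and suppose that $A$ is not scale-bounded. Given $N\in\NM$ and $\eta\in(0,1)$, there are $\rho\geq N^2$ and an operator $B$ on $\Hh_\rho$ with $\|B-A_\rho\|\leq2\eta$ such that
$$
L[B]\;=\;\begin{pmatrix}V&B\\B^*&-V\end{pmatrix}\;,\qquad V\;=\;\frac N\rho\,D_\rho\;,
$$
is invertible and has a signature different from $2\,\Ind(T)$.
\end{lemma}

\Proof Assume the contrary. Exchanging the two components replaces $(D,A)$ by $(-D,A^*)$, which preserves the index by \eqref{eq-opposite}. So one may suppose that it is $A^*$ that violates \eqref{eq-scale}. Thus, along a sequence $j\to\infty$, there are unit vectors $x_j\in\Hh_{s_j}$ with $\|P_{js_j}A^*x_j\|\to0$. As $D$ is non-lacunary, there is $\beta\in(0,1)$ such that for large $\rho$ each of the intervals $[\beta\rho,\rho]$ and $[-\rho,-\beta\rho]$ contains more than $|\Ind(T)|$ eigenvalues of $D$. Set $t_0=N+2(a+1)^2/(\beta N)$, and fix a large $j>Nt_0/\eta^2$. Write $x=x_j$ and $\rho=js_j$.

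Let $B=t(\one-xx^*)A_\rho$ with $t$ real. The determinant of $L[B]$ is a polynomial in $t$ that does not vanish at $0$. Hence $t$ can be chosen close to $1$ such that $L[B]$ is invertible and $\|B-A_\rho\|\leq\eta$. Denote the blocks of $L[B]^{-1}$ by $R_{kl}$. From $B^*x=0$ it follows that $R_{11}Vx=x$, while $\|Vx\|\leq N/j$. So there are a unit vector $u$ and a sign $\sigma$ with $\sigma\langle u,R_{11}u\rangle\geq j/N$.

There is also a unit vector $v$ with $\sigma\langle v,R_{22}v\rangle\geq1/t_0$. Otherwise $\one-t'\sigma R_{22}$, and hence $\sigma L[B]-t'\,\diag(0,\one)$, would be invertible for all $t'\in[0,t_0]$. The latter matrix would thus have signature $2\sigma\,\Ind(T)$ at $t'=t_0$. But on $\Ran\chi(\sigma V\leq-\beta N)\oplus\Hh_\rho$, its quadratic form at $(y,y')\neq0$ is at most
$$
-\,\beta N\|y\|^2+2(a+1)\|y\|\,\|y'\|-(t_0-N)\|y'\|^2\;<\;0\;.
$$
This subspace has dimension larger than $n_\rho+|\Ind(T)|$, which is incompatible with that signature.

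Finally set $\zeta=\langle v,R_{21}u\rangle$. For $z\in\CM$, the determinant formula for a perturbation of rank two reads
$$
\frac{\det L[B+z\,uv^*]}{\det L[B]}\;=\;|1+z\zeta|^2-|z|^2\,\langle u,R_{11}u\rangle\,\langle v,R_{22}v\rangle\;.
$$
The product of the last two factors exceeds $\eta^{-2}$. Choose $z$ with $z\zeta\leq0$ and $|z|=\min\{\eta,|\zeta|^{-1}\}$. Then the quotient is negative. So $L[B]$ and $L[B+z\,uv^*]$ are invertible with different signatures, contrary to the assumption.\EndProof

Suppose now that $D$ is non-lacunary and that (i) fails. The invertible operators $A'$ with $A'-A$ compact form an open subset of a complete metric space. None of them is scale-bounded, and they all have the same index pairing. For $N\in\NM$, consider those $A'$ whose localizer is invertible and violates \eqref{eq-main} for some $\kappa\leq1/N$ and $\rho=N/\kappa$. This set is open, and it is dense by Lemma~\ref{lem-generic}. By Baire's theorem, a generic $A'$ belongs to it for all $N$. Hence (iv) fails, and Theorem~\ref{theo-main} is proved.

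\vspace{.3cm}

The three remaining claims follow from one construction with $D$ as in \eqref{eq-position}. Let $I=\{k_0<\dots<k_l\}$ be a set of positive integers with $l\geq1$, and write $p=k_0$ and $q=k_l$. Let $\sigma\in(0,1)$ and $\sigma'=\sqrt{1-\sigma^2}$. A unitary on the span of the $e_{\pm k}$, $k\in I$, is defined by
\begin{align*}
&Ae_{k_i}=e_{k_{i+1}}\;,&&Ae_{-k_{i+1}}=e_{-k_i}\;,\qquad 0\leq i<l\;,\\
&Ae_{-p}=\sigma e_p+\sigma'e_{-q}\;,&&Ae_q=\sigma'e_p-\sigma e_{-q}\;.
\end{align*}
On this span, $\Pi A\Pi$ is a cyclic permutation with weights $1$ and $\sigma'$, and $[\Pi,A]=\sigma(e_pe_{-p}^*+e_{-q}e_q^*)$. Take the direct sum over disjoint sets $I_j$ with parameters $\sup_j\sigma_j<1$, and let $A$ fix all other basis vectors. Then $T$ is invertible, so $\Ind(T)=0$. Moreover $\delta=\limsup_j\sigma_j$, and \eqref{eq-decay} holds if $\sup_j\sigma_jq_j^{2\alpha}<\infty$.

The localizer is a direct sum as well. The fixed basis vectors give blocks of signature $0$. Before truncation, a set $I$ contributes two copies of each of the matrices
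$$
M_i=\begin{pmatrix}\kappa k_{i+1}&1\\1&-\kappa k_i\end{pmatrix}\;,\qquad 0\leq i<l\;,
$$
which have signature $0$, and one block
$$
M=\begin{pmatrix}\Delta&\Sigma\\ \Sigma&\Delta\end{pmatrix}\;,\qquad\mbox{where}\quad
\Delta=\begin{pmatrix}\kappa p&0\\0&-\kappa q\end{pmatrix}\;,\quad
\Sigma=\begin{pmatrix}\sigma&\sigma'\\ \sigma'&-\sigma\end{pmatrix}\;.
$$
For $\rho<p$ nothing survives the truncation. For $k_i\leq\rho<k_{i+1}$, both copies of $M_i$ are cut down to the number $-\kappa k_i$, and $M$ is cut down to a $2\times2$ matrix with eigenvalues $\kappa p\pm\sigma$. For $\rho\geq q$ nothing is cut. Then $M\cong(\Delta+\Sigma)\oplus(\Delta-\Sigma)$, both summands have negative trace, and
$$
\det(\Delta\pm\Sigma)\;=\;-1-\kappa^2pq\mp\sigma\kappa(p+q)\;.
$$
In conclusion, the contribution of $I$ to $\Sig(L_{\kappa,\rho})$ is never positive, and it equals $-2$ if
\begin{equation}
\label{eq-bad}
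\rho\geq p\;,\qquad\sigma\geq2\kappa p\;,\qquad\mbox{and either }\;\rho<q\;\mbox{ or }\;\sigma\kappa q\geq2\;.
\end{equation}

For Theorem~\ref{theo-quarter}(b), choose $I_j=\{2j-1,4^j\}$ and $\sigma_j=(2j-1)2^{1-j}$ for $j\geq5$. Then $\sigma_jq_j^{2\alpha}=2(2j-1)2^{(4\alpha-1)j}$ is bounded for every $\alpha<\frac14$. If $\rho\geq2\log_2(1/\kappa)$, then \eqref{eq-bad} holds for all $j\geq5$ with
$$
2^j\;\leq\;\frac1\kappa\;\leq\;(2j-1)\,2^j\;.
$$
The number of such $j$ tends to infinity as $\kappa\to0$.

For Theorem~\ref{theo-quarter}(c), pass to a subsequence and relabel it so that $\rho_j\geq2j$, $\rho_{j+1}\geq\rho_j+2$, and $\sigma_j=2(2j-1)\kappa_j$ satisfies $\sigma_j(\rho_j+2)^{2\alpha}\leq\frac12$. Take $I_j=\{2j-1,q_j\}$, where $q_j$ is the even integer in $(\rho_j,\rho_j+2]$. Then \eqref{eq-decay} holds, and $I_j$ satisfies \eqref{eq-bad} at $\kappa_j,\rho_j$.

For the last sentence of Theorem~\ref{theo-count}, let $p_1=2$, $p_{j+1}=p_j^2+2$, $I_j=\{p_j,p_j+1,\dots,p_j^2+1\}$ and $\sigma_j=\delta$. Take $\rho_j=p_j^2$ and $\kappa_j=2/\rho_j$, so that $\kappa_jp_j\to0$. For large $j$, the set $I_j$ satisfies \eqref{eq-bad}, and \eqref{eq-main} fails. The blocks that are cut have the eigenvalues $-2$ and $\kappa_jp_j\pm\delta$. Since $k_{i+1}=k_i+1$, each of the other $2\times2$ blocks has gap at least $1-\kappa_j$. The blocks $M$ of the earlier sets have gap at least $1-\kappa_jp_j$. Hence $\mu_{\kappa_j,\rho_j}\to\delta$.

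\appendix

\section{Even index pairings}

The equivalence of (i), (ii) and (iii) in Theorem~\ref{theo-main} also holds for the even localizer of \cite{LS3}, with the same constants \eqref{eq-constants}. Let $\Gamma=\diag(\one,-\one)$ be a grading of $\Hh$ which anticommutes with $D$, and let the unitary $F$ be the lower left entry of ${\rm sgn}(D)$. Let $A=\diag(A_+,A_-)$ be selfadjoint and invertible with $[\Pi,A]$ compact, and set $p_\pm=\chi(A_\pm>0)$. The index pairing is now $T=p_-Fp_+:\Ran p_+\to\Ran p_-$, and $L_{\kappa,\rho}$ is the compression of $\kappa D+\Gamma A$ to $\Hh_\rho$.

One works on $\Hh$ instead of $\Hh\oplus\Hh$, with $D'=D$, $H=\Gamma A$ and $n_r=\frac12\dim\Hh_r$. Then $K=-\Gamma[\Pi,A^{-1}]$. The proofs of Lemma~\ref{lem-gap}, of the second claim of Lemma~\ref{lem-negative} and of (ii)$\Rightarrow$(i) are unchanged. In Lemma~\ref{lem-count}, let $\Phi$ be the projection $\chi(H<0)$, viewed as a map onto its range. The form of $G$ is non-negative on its kernel. On $\Ran Q=\{(x,-Fx)\}$ it acts as $x\mapsto((\one-p_+)x,-p_-Fx)$, which is triangular with index $\Ind(T)$. This proves \eqref{eq-lower}. Conjugation by $\Gamma$ turns $-L_{\kappa,\rho}$ into the localizer of $-A$. Its index pairing is $-\Ind(T)$, because $F$ is unitary and $p_-F-Fp_+$ is compact. This proves \eqref{eq-upper}, and (i)$\Rightarrow$(iii) follows as in Section~\ref{sec-index}.

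\end{document}
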